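\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sla}{\mathfrak{sl}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\begin{document}
\title{All pairs of rolling surfaces with $G_2$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Riemannian surfaces rolling on each other without slipping or twisting define a rank 2 distribution, which is $(2,3,5)$ where their curvatures differ. An and Nurowski asked for all pairs for which this distribution has $G_2$ symmetry. They found those in which one surface has a Killing vector and the other has constant curvature. We solve the problem with no additional hypothesis. One of the surfaces must have constant curvature. Besides the known pairs there are exactly \emph{seven} more: one surface that rolls on the sphere and six that roll on the hyperbolic plane. We give their metrics explicitly. None of them has a Killing vector, and exactly three are complete. We also classify all pairs of complete surfaces with $G_2$ symmetry.
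\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(\Sigma_1,g_1)$ and $(\Sigma_2,g_2)$ be smooth Riemannian surfaces with Gaussian curvatures $\ka$ and $\la$. Following Bryant and Hsu \cite{BH}, we record a position of one surface on the other by the two points of contact and an identification of the tangent planes. The configuration space is thus
$$C(\Sigma_1,\Sigma_2)=\{(p,\hat p,A)\mid A:T_p\Sigma_1\to T_{\hat p}\Sigma_2\ \text{is a linear isometry}\}.$$
A motion does not slip if $A$ takes the velocity of $p$ to the velocity of $\hat p$. It does not twist if $A$ takes parallel vector fields to parallel vector fields. The first condition defines a rank 3 distribution $\mathcal H$, and the two together define the rank 2 \emph{rolling distribution} $\D\subset\mathcal H$. An and Nurowski \cite{AN} identified $\D$ with the twistor distribution of the metric $g_1\oplus(-g_2)$.

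Orient the surfaces locally so that $A$ preserves orientation, and let $\partial_\phi$ generate the rotations of $A$. Then $\mathcal H=\D\oplus\R\partial_\phi$, and sections of $\D$ satisfy
\begin{equation}\label{br}
[Y_1,Y_2]\equiv(\la-\ka)\,\mathrm{area}(Y_1,Y_2)\,\partial_\phi \mod \D .
\end{equation}
Where $\ka\ne\la$, the distribution is $(2,3,5)$ and $\D^2:=\D+[\D,\D]$ equals $\mathcal H$; see \cite{BH,AN}. By Cartan \cite{Ca}, the most symmetric $(2,3,5)$ distribution is locally unique. It is called \emph{flat}, and its symmetry algebra is the split real form of $G_2$.

\begin{definition}
The pair $(\Sigma_1,\Sigma_2)$ \emph{has $G_2$ symmetry at} $(p,\hat p)$ if $\ka(p)\neq\la(\hat p)$ and $\D$ is flat near some configuration $(p,\hat p,A)$.
\end{definition}

This property survives interchanging the surfaces and multiplying both metrics by one constant. Its best known instance is a pair of spheres with radii in the ratio $1:3$, due to Bryant; see \cite{BM,Z}. An and Nurowski posed the problem of finding \emph{all} pairs with $G_2$ symmetry. They solved it when $\Sigma_1$ has a Killing vector and $\la$ is constant. In that case either $\ka$ is constant too and the curvatures are in the ratio $1:9$ or $9:1$, or $\la=0$ and $g_1$ is homothetic to
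\begin{equation}\label{AN}
(\rho^2+\epsilon)^2\der\rho^2+\rho^2\der\varphi^2,\qquad \epsilon=0,\pm1,\qquad \ka=\frac{2}{(\rho^2+\epsilon)^3}.
\end{equation}
Here $\rho^2+\epsilon\neq0$, and for $\epsilon=\pm1$ we include the origin $\rho=0$ of the polar coordinates.

Nurowski, Sagerschnig and The \cite{NST} later classified the $G_2$-symmetric twistor distributions under a strong homogeneity assumption. The Riemannian rolling examples listed there are the ones just described. Closed surfaces are the subject of a paper of Erickson \cite{E1}. We have not seen its text, and we claim no priority for the compact case. The general question is described as still active in \cite{E2}.

To state the answer we need seven more surfaces. Four are conformal to regions of the unit sphere $x^2+y^2+z^2=1$, whose round metric we denote by $g_S$. Put
$$\boxed{U_1=\frac1{x^2}+\frac1{y^2}+\frac1{z^2},\quad U_2=\frac1{x^2}+\frac1{y^2}-1,\quad U_3=\frac1{z^2}-\frac{4(1-x^2)}{(1+x^2)^2}}$$
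and
\begin{align*}
S_1&=(\{x,y,z>0\},\ U_1g_S), & S_2&=(\{x,y>0\},\ U_2g_S),\\
S_3&=(\{z>0,\ U_3>0\},\ U_3g_S), & S_4&=(\{z>0,\ U_3<0\},\ -U_3g_S).
\end{align*}
For the other three, take coordinates $-1<t<3$ and $\psi$, and put
\begin{gather*}
w=\sqrt{\frac{3-t}{27(t+1)}}\;e^{i\psi},\qquad K=t-2+(t+6)w,\qquad L=1-(2t+3)w,\\
P=(t+1)(t+2)(3-t),\qquad W=t^3+18t^2-27t-54+27P\operatorname{Re}w,
\end{gather*}
\begin{equation}\label{gT}
\boxed{g_T=\frac{243\,(t+1)P}{200\,W^2}\,\Big|\frac{10\,tL}{P}\,\der t+iK\,\der\psi\Big|^2 .}
\end{equation}
The surfaces $T_1,T_2,T_3$ are the following regions with this metric:
\begin{itemize}
\item $T_1=\{t>0,\ W>0\}$, with $\psi$ taken modulo $6\pi$ and one point added at $t=3$;
\item $T_2=\{t>0,\ W<0,\ 0<\psi<2\pi\}$;
\item $T_3=\{t<0\}$, with $\psi$ taken modulo $2\pi$ and one point added at $t=-1$.
\end{itemize}
We shall see that the metric is smooth at the added points.

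\begin{theorem}\label{main}
A pair of surfaces has $G_2$ symmetry at $(p,\hat p)$ if and only if, up to interchange and a common rescaling, one of the following holds near $p$ and $\hat p$.
\begin{enumerate}
\item[(a)] Both curvatures are constant and $\ka=9\la\ne0$.
\item[(b)] $\la=0$ and $\Sigma_1$ is locally isometric to one of the surfaces \eqref{AN}.
\item[(c)] $\la=1$ and $\Sigma_1$ is locally isometric to $S_4$.
\item[(d)] $\la=-1$ and $\Sigma_1$ is locally isometric to one of $S_1,S_2,S_3,T_1,T_2,T_3$.
\end{enumerate}
The seven pairs in {\rm(c)} and {\rm(d)} are mutually locally non-isometric. None of the $S_j$, $T_j$ has a nonzero local Killing vector.
\end{theorem}

\begin{theorem}\label{global}
Let $\Sigma_1,\Sigma_2$ be complete and connected. Assume that the set $\{\ka\ne\la\}\subset\Sigma_1\times\Sigma_2$ is nonempty and that the pair has $G_2$ symmetry at each of its points. Then, up to interchange and a common rescaling, the universal covers form one of these pairs:
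\begin{itemize}
\item two spheres, or two hyperbolic planes, with $\ka=9\la$;
\item the surface \eqref{AN} with $\epsilon=1$, and the Euclidean plane;
\item one of $S_1,S_2,T_1$, and the hyperbolic plane of curvature $-1$.
\end{itemize}
All these pairs are complete and have $G_2$ symmetry everywhere. If both surfaces are compact, only the first case occurs.
\end{theorem}

The proof has two steps. In Section \ref{quartic} a short formula for Cartan's quartic shows that one surface, say $\Sigma_2$, has constant curvature. The Killing algebra of $\Sigma_2$ then embeds in the Lie algebra of $G_2$, and $\Sigma_1$ is a local quotient of the flat model by it (Section \ref{model}). In Section \ref{list} we list the embeddings and compute the quotients. Section \ref{complete} treats complete surfaces.

\section{Cartan's quartic for two rolling surfaces}\label{quartic}
\subsection{A curve in projective space}
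We use the Jacobi curves of abnormal extremals, a method of Agrachev and Zelenko \cite{Z,AZ}. We prove the part of their theory that we need.

Let $\mathcal U$ be the product of the unit tangent bundles of $\Sigma_1$ and $\Sigma_2$. A point $(e,\hat e)\in\mathcal U$ determines two unit speed geodesics. Primes denote derivatives along both at once. Put $\delta=\ka-\la$ and $\sigma=\ka+\la$, and define a function on $\mathcal U$ by
\begin{equation}\label{Theta}
\boxed{\begin{aligned}
\Theta={}&10\delta^3\delta''''-70\delta^2\delta'\delta'''-49\delta^2\delta''^2+280\delta\delta'^2\delta''-175\delta'^4\\
&+\sigma\delta^2(36\delta\delta''-70\delta'^2)+50\delta^3\delta'\sigma'-20\delta^4\sigma''\\
&+\delta^4(\ka-9\la)(9\ka-\la).
\end{aligned}}
\end{equation}
For constant $\la$ this agrees with the coefficient $A_1$ of Cartan's quartic found in \cite{AN}.

\begin{proposition}\label{nec}
If the pair has $G_2$ symmetry at $(p,\hat p)$, then $\Theta=0$ for all unit vectors based near $p$ and $\hat p$.
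\end{proposition}

\begin{proof}
On the unit tangent bundle of $\Sigma_i$, let $X_i$ be the geodesic field, $V_i$ the rotation field, and $Y_i=[V_i,X_i]$. Then $[V_i,Y_i]=-X_i$, $[X_1,Y_1]=\ka V_1$ and $[X_2,Y_2]=\la V_2$. Write $X=X_1+X_2$, and likewise $Y$ and $V$.

A point $(e,\hat e)$ gives the configuration with $Ae=\hat e$, together with the line in $\D$ lying over $\R e$. This identifies $\mathcal U$ locally with the projectivization of $\D$. The fibers are tangent to $V$, and the tautological distribution is $\langle V,X\rangle$. Where $\delta\neq0$, repeated brackets with this distribution give
$$\langle V,X\rangle\subset\langle V,X,Y\rangle\subset\langle V_1,V_2,X,Y\rangle\subset\mathcal K=\langle V_1,V_2,Y_1,Y_2,X\rangle.$$
We have $[X,\mathcal K]\subset\mathcal K$, while $[V,Y_1]\notin\mathcal K$. So $\langle V\rangle$, $\mathcal K$ and $\langle X\rangle$ are all determined by $\D$ alone.

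The flow of $X$ trivializes the rank 4 bundle $\mathcal K/\langle X\rangle$ along each integral curve. In this trivialization the line $\langle V\rangle$ traces a curve in $\R P^3$. The projective class of this unparametrized curve is an invariant of $\D$.

In the trivialization, $V_1''=-\ka V_1$ and $V_2''=-\la V_2$. Hence $V''+\ka V=\delta V_2$, the vectors $V,V',V'',V'''$ are independent, and
$$(\partial^2+\la)\,\delta^{-1}(\partial^2+\ka)V=0 .$$
The operator here equals $(\partial^2+\frac\sigma2)\delta^{-1}(\partial^2+\frac\sigma2)-\frac\delta4$. Put $V=|\delta|^{1/2}Z$ and $\nu=\delta'/2\delta$. The equation becomes
$$\big((\partial-\nu)^2+\tfrac\sigma2\big)\big((\partial+\nu)^2+\tfrac\sigma2\big)Z=\tfrac14\delta^2Z,$$
that is, $Z''''+\alpha Z''+\alpha'Z'+\beta Z=0$ with
\begin{align*}
\alpha&=\sigma+4\nu'-2\nu^2,\\
\beta&=\tfrac12\sigma''-\nu\sigma'+\sigma\nu^2+\ka\la+\nu'''+\nu'^2-4\nu^2\nu'+\nu^4 .
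\end{align*}

The curve is an arc of a twisted cubic exactly when the scalar solutions of this equation are spanned by $f_0^3,f_0^2f_1,f_0f_1^2,f_1^3$ for two functions $f_0,f_1$. The Wronskian of these four products is a constant multiple of $(f_0f_1'-f_1f_0')^6$. It is constant, since the equation has no $Z'''$ term. So $f_0,f_1$ solve an equation $f''+kf=0$. The cubic products of solutions of such an equation satisfy
$$Z''''+10kZ''+10k'Z'+(3k''+9k^2)Z=0.$$
Thus the curve is a twisted cubic if and only if $9\alpha^2+30\alpha''-100\beta=0$. This expression equals
\begin{multline*}
20\nu'''-120\nu\nu''-76\nu'^2+256\nu^2\nu'-64\nu^4\\
-20\sigma''+100\nu\sigma'+72\sigma\nu'-136\sigma\nu^2+(\ka-9\la)(9\ka-\la),
\end{multline*}
which is $\Theta/\delta^4$.

Two spheres with $\ka=9\la$ give a flat distribution \cite{BM}, and for them $\Theta=0$. So for every flat distribution all the curves are twisted cubics. In our situation $\Theta$ therefore vanishes on an open subset of $\mathcal U$ that meets the fiber over $(p,\hat p)$. On each fiber $\Theta$ is a polynomial in $(e,\hat e)$, so it vanishes on all nearby fibers.
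\end{proof}

\subsection{One of the surfaces has constant curvature}
\begin{theorem}\label{const}
If $\Sigma_1,\Sigma_2$ are connected and $\Theta\equiv0$ on $\mathcal U$, then $\ka$ or $\la$ is constant.
\end{theorem}

\begin{proof}
Replacing $\hat e$ by $-\hat e$ changes the signs of $\la'$ and $\la'''$ and nothing else in \eqref{Theta}. Where $\ka'\la'\neq0$ we obtain
\begin{multline}\label{odd}
0=\frac{\Theta(e,\hat e)-\Theta(e,-\hat e)}{140\,\ka'\la'}\\
=\delta^2\Big(\frac{\ka'''}{\ka'}+\frac{\la'''}{\la'}+2\sigma\Big)-8\delta(\ka''-\la'')+10(\ka'^2+\la'^2).
\end{multline}
Suppose that $\der\ka\ne0$ at $p$ and that $\der\la\neq0$ on a nonempty open set $\Omega\subset\Sigma_2$. Choose two unit vectors at $p$ on which $\ka'^2$ takes different nonzero values. At each $\hat p\in\Omega$ choose $\hat e$ with $\la'\ne0$, and subtract the two resulting equations \eqref{odd}. This gives
$$c_2\delta^2+c_1\delta+c_0=0,\qquad c_0\ne0,$$
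with coefficients independent of $\hat p$. But $\delta=\ka(p)-\la(\hat p)$ takes infinitely many values on $\Omega$, a contradiction.
\end{proof}

\section{The flat model and its quotients}\label{model}
\subsection{The flat model}
This subsection recalls standard facts \cite{Ca,BM,CS}. The affine chart is that of Bor, Hern\'andez Lamoneda and Nurowski \cite{BHN}.

On $\V=\R\oplus\R^3\oplus\R^3$, with elements $\bx=(s,u,v)$, consider the forms
\begin{gather*}
\Phi=\der u_1\wedge\der u_2\wedge\der u_3+\der v_1\wedge\der v_2\wedge\der v_3+\der s\wedge\textstyle\sum_i\der u_i\wedge\der v_i,\\
q(\bx,\bx)=u\cdot v-s^2 .
\end{gather*}
The stabilizer $G$ of $\Phi$ is the split group $G_2$, and it preserves $q$. Its Lie algebra $\g$ is spanned by $\sla(3,\R)$, acting by $B\bx=(0,Bu,-B^Tv)$, and by the maps
$$\mathsf X_b\bx=(b\cdot v,\ 2sb,\ b\times u),\qquad \mathsf Y_b\bx=(b\cdot u,\ -b\times v,\ 2sb),\qquad b\in\R^3 .$$
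The group $G$ acts transitively on the projective quadric $Q=\{q=0\}$. We represent tangent vectors at $[\bx]$ by vectors $\by\in\bx^\perp$, modulo $\bx$. The flat distribution is $\D=\{\by:\Phi(\bx,\by,\cdot)=0\}$. On a connected open subset of $Q$, its infinitesimal symmetries form $\g$, and every local equivalence is the restriction of an element of $G$.

In the chart $s=1$, where $u\cdot v=1$, put $\theta=\der v-u\times\der u$. Then
\begin{equation}\label{chart}
\D=\ker\theta,\qquad \D^2=\theta^{-1}(\R v),\qquad \Phi(\bx,Y,Z)=\det(v,\theta(Y),\theta(Z)).
\end{equation}
In particular $\Phi(\bx,\cdot,\cdot)$ is an area form on $TQ/\D^2$, and $\by\in\D^2$ if and only if $\Phi(\bx,\by,\cdot)$ is a multiple of $q(\bx,\cdot)$.

\subsection{Surfaces from subalgebras}
Let $\Sigma_2$ be the sphere, the plane or the hyperbolic plane, with $\la=1,0,-1$. Suppose that its Killing algebra is identified with a subalgebra $\h\subset\g$. We call $[\bx]\in Q$ \emph{admissible} if
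\begin{enumerate}
\item[(i)] the map $\h\to T_{[\bx]}Q/\D$, $A\mapsto A\bx$, is an isomorphism, and
\item[(ii)] the line $\{A\in\h: A\bx\in\D^2\}$ consists of rotations about a point $c(\bx)\in\Sigma_2$.
\end{enumerate}
These conditions are open. On the sphere we choose one of the two possible points $c$ locally.

\begin{proposition}\label{quot}
Near an admissible point, let $\pi$ be the projection onto the local space $\Sigma_1$ of $\h$-orbits. There is a unique metric $g_1$ on $\Sigma_1$ with $\pi^*g_1=c^*g_2$ on $\D$. The pair $(\Sigma_1,\Sigma_2)$ has $G_2$ symmetry, and locally every pair with $G_2$ symmetry and second surface $\Sigma_2$ arises in this way. The local Killing algebra of $\Sigma_1$ is isomorphic to the centralizer of $\h$ in $\g$.
\end{proposition}

\begin{proof}
Let $J(\bx)\in\h$ be the unit rotation about $c(\bx)$, and let $Z$ be the vector field $J(\bx)\bx$. Then $\D^2=\D\oplus\R Z$. Since $\h$ preserves $\D$, every section $Y$ of $\D$ satisfies
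\begin{equation}\label{YZ}
[Y,Z]\equiv \der J(Y)\,\bx \mod\D .
\end{equation}
As $[\D,\D^2]=TQ$, the map $\der J$ is injective on $\D$, and hence so is $c_*$. The map $c$ is equivariant. So $c^*g_2|_\D$ is positive definite and $\h$-invariant, and it defines $g_1$.

Consider the map
$$\Psi=\big(\pi,\ c,\ c_*\circ(\pi_*|_\D)^{-1}\big)$$
into $C(\Sigma_1,\Sigma_2)$. It is equivariant and commutes with the projections to $\Sigma_1$. The algebra $\h$ acts locally simply transitively on the fibers of both projections, so $\Psi$ is a local diffeomorphism. By construction $\Psi_*\D\subset\mathcal H$ and $\Psi_*Z=\pm\partial_\phi$. Hence $\Psi_*\D^2=\mathcal H$.

We now use the characterization of the twistor distribution given in \cite{NST}. The Lie bracket $\bigwedge^2\mathcal H\to TC/\mathcal H$ is onto, so its kernel is a line. The bracket vanishes on $\Psi_*\D$, and by \eqref{br} it vanishes on the rolling distribution. These two planes therefore coincide.

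Conversely, take a pair with $G_2$ symmetry. The Killing fields of $\Sigma_2$ lift to symmetries of the rolling distribution. They span the fibers of $C\to\Sigma_1$, which are complementary to $\D$. Those lying in $\D^2=\mathcal H$ at a given configuration are the rotations about the point of contact. A local equivalence with $Q$ thus produces a subalgebra $\h$ and an admissible point. The condition of no slipping says that $\pi^*g_1=c^*g_2$ on $\D$.

Finally, a Killing field of $\Sigma_1$ lifts to a symmetry commuting with $\h$. An element of the centralizer preserves $\D$, $c$ and the foliation by orbits, so it projects to a Killing field. If it projects to zero, it is a combination of a basis of $\h$ with function coefficients. Since it preserves $\D$, these coefficients are constant along $\D$, hence constant. The element then lies in the center of $\h$, which is zero.
\end{proof}

\subsection{Formulas for simple subalgebras}
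Let $\h$ be $\so(3)$ or $\sla(2,\R)$, so that $\la=1$ or $-1$. Put $\langle A,B\rangle=-\frac12\operatorname{tr}(\operatorname{ad}A\operatorname{ad}B)$. We realize $\Sigma_2$ as a component of $\{J\in\h:\langle J,J\rangle=1\}$ with the metric $\la\langle\der J,\der J\rangle$. Each point $J$ is then the unit rotation about itself.

For a null vector $\bx$ define $n(\bx)\in\h$ and two numbers $N(\bx)$, $\mu(\bx)$ by
\begin{equation}\label{nNmu}
\begin{gathered}
\langle n,[A,B]\rangle=\Phi(\bx,A\bx,B\bx)\quad (A,B\in\h),\\
N=\langle n,n\rangle,\qquad \Phi(\bx,n\bx,\cdot)=2\mu\,q(\bx,\cdot).
\end{gathered}
\end{equation}
To see that $\mu$ is defined, note that the first line is the pullback of the area form by $\h\to TQ/\D^2$. This map is therefore onto exactly when $n\ne0$, and then its kernel is $\R n$. So $n\bx\in\D^2$ in all cases. The functions $n,N,\mu$ are analytic on the punctured null cone, and homogeneous of degrees $3,6,4$. In the chart $s=1$ the last equation of \eqref{nNmu} reads $\theta(n\bx)=-\mu v$.

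\begin{lemma}\label{formulas}
A point is admissible if and only if $N>0$ and $\mu\ne0$. At such a point we may take $J=n/\sqrt N$, and
\begin{equation}\label{kappa}
\boxed{\ka=\la\Big(1+\frac{2N^2}{9\mu^3}\Big).}
\end{equation}
For $\by\in\D$ define $m\in\h$ by $\langle m,A\rangle=q(\by,A\bx)$. Then
\begin{equation}\label{speed}
[J,\der J(\by)]=\frac{6\mu}{N}\,m .
\end{equation}
\end{lemma}

\begin{proof}
Condition (i) means that $n\neq0$ and $n\bx\notin\D$, that is, $\mu\ne0$. Condition (ii) then means $N>0$.

It suffices to prove the formulas in the dense chart $s=1$. There $\theta(Z)=\tau v$ with $\tau=-\mu/\sqrt N$. For a section $Y$ of $\D$ put $\xi=\der u(Y)$, so that $v\cdot\xi=0$ and $\der v(Y)=u\times\xi$. Since $u\cdot\theta=-v\cdot\der u$, the vector $\der u(Z)+\tau u$ is orthogonal to $v$. Also $\der\theta(Y,Z)=-2\,\der u(Y)\times\der u(Z)$. So \eqref{YZ} gives, modulo $v$,
$$\theta(\der J(Y)\bx)=\theta([Y,Z])\equiv\tau\, u\times\xi-2\tau\,\xi\times u=3\tau\,u\times\xi .$$
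By \eqref{chart}, for $A\in\h$,
$$\sqrt N\,\langle[J,\der J(Y)],A\rangle=3\tau\det(v,u\times\xi,\theta(A\bx))=-3\tau\,\xi\cdot\theta(A\bx)=-6\tau\,q(Y,A\bx).$$
This is \eqref{speed}.

Now take two sections $Y_1,Y_2$, and write $\xi_1\times\xi_2=kv$. Then
$$\la\sqrt N\,\mathrm{area}(Y_1,Y_2)=\langle n,[\der J(Y_1),\der J(Y_2)]\rangle=9\tau^2\det(v,u\times\xi_1,u\times\xi_2)=9\tau^2k,$$
where $\Sigma_2$ is oriented so that $J$ is a positive rotation. Moreover $\theta([Y_1,Y_2])=2kv$, so $[Y_1,Y_2]\equiv(2k/\tau)Z$ modulo $\D$. Comparison with \eqref{br} yields $\la-\ka=2\la\sqrt N/(9\tau^3)$, which is \eqref{kappa}.
\end{proof}

\section{The surfaces whose rolling distribution has $G_2$ symmetry}\label{list}
\subsection{$G_2$ and surfaces rolling on the plane}
\begin{theorem}\label{plane}
Up to homothety, the surfaces that roll on the plane with $G_2$ symmetry are locally exactly the surfaces \eqref{AN}.
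\end{theorem}

\begin{proof}
Let $\h=\R J_0\oplus\mathfrak t\subset\g$ be a copy of the Euclidean algebra, with $J_0$ a unit rotation and $\mathfrak t$ the translations. Since $\h$ is solvable, $\mathfrak t=[\h,\h]$ consists of nilpotent elements. By the Borel--Tits theorem \cite[Prop.~3.1]{BT}, there is a real parabolic subalgebra $\p$ that contains the normalizer of $\mathfrak t$ and whose nilradical $\p_+$ contains $\mathfrak t$.

Write $J_0=J_e+J'$, where $J_e$ is the elliptic part in the real Jordan decomposition. Both summands lie in $\p$, and they commute. Since $J_0$ has eigenvalues $\pm i$ on $\mathfrak t$, the element $J'$ acts trivially on $\mathfrak t$, and $J_e\neq0$. So $\p$ is not a Borel subalgebra, and its Levi factor is $\mathfrak{gl}(2,\R)$. After conjugation in $\p$, the element $J_e$ is a multiple of the standard rotation $r\in\mathfrak{gl}(2,\R)$. There are two cases.

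In the first, $\p_+=\p_1\oplus\p_2$ is a Heisenberg algebra with $\p_1=S^3\R^2$. The eigenvalues of $r$ are $\pm i,\pm3i$ on $\p_1$ and $0$ on $\p_2$. So $\mathfrak t$ is one of the two invariant planes in $\p_1$. These planes are orthogonal for the nondegenerate bracket $\bigwedge^2\p_1\to\p_2$. Hence neither is abelian, and this case is impossible.

In the second, $\p$ is the stabilizer of a point $[\bx_0]\in Q$. Here $\p_+=\p_1\oplus\p_2\oplus\p_3$, with dimensions $2,1,2$, and $r$ has eigenvalues $\pm i$ on $\p_1$ and $\p_3$, and $0$ on $\p_2$. So $\mathfrak t\subset\p_1\oplus\p_3$, and its projection to $\p_1$ is zero or onto. It cannot be onto, because $[\p_1,\p_1]=\p_2$. Thus $\mathfrak t=\p_3$ and $J_e=\pm r$. The centralizer of $r$ in $\p$ is spanned by $r$, the grading element and $\p_2$. Only $\p_2$ acts trivially on $\p_3$, so $J'\in\p_2$.

The space $\p_3$ maps $\bx_0^\perp$ into $\R\bx_0$, so no point of $\bx_0^\perp$ is admissible. The rest of $Q$ is the open cell, which is the free nilpotent group $\exp\p_+$ with its left invariant distribution. It has coordinates $(\xi,z,\eta)\in\C\times\R\times\C$ in which $\D$ is given by
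$$\der z=\operatorname{Im}(\bar\xi\,\der\xi),\qquad \der\eta=|\xi|^2\der\xi .$$
In these coordinates $\p_3$ translates $\eta$, $\p_2$ translates $z$, and $r$ rotates $\xi$ and $\eta$. The line $\D^2/\D$ is spanned by $(0,1,i\xi)$.

For some $\epsilon\in\R$, the unit rotations in $\h$ are therefore the fields $(i\xi,-\epsilon,i(\eta-c))$, where $c\in\C=\Sigma_2$ is the center. Modulo $\D$, such a field equals
$$\big(0,\ -(|\xi|^2+\epsilon),\ i(\eta-c-|\xi|^2\xi)\big).$$
So a point is admissible exactly when $|\xi|^2+\epsilon\ne0$, and then $c=\eta+\epsilon\xi$. On $\D$ we get $\der c=(|\xi|^2+\epsilon)\der\xi$.

The functions $\rho=|\xi|$ and $\varphi=z+\epsilon\arg\xi$ are $\h$-invariant, and $\der\varphi=(\rho^2+\epsilon)\,\der\arg\xi$ on $\D$. Hence
$$g_1=|\der c|^2=(\rho^2+\epsilon)^2\der\rho^2+\rho^2\der\varphi^2.$$
For $\epsilon\ne0$ the points $\xi=0$ give the origin, where $\xi e^{iz/\epsilon}$ is a coordinate. The substitution $(\rho,\varphi,\epsilon)\mapsto(k\rho,k^2\varphi,k^2\epsilon)$ multiplies $g_1$ by $k^6$, so we may take $\epsilon=0,\pm1$. A different identification of $\h$ with the Killing algebra of the plane also changes $g_1$ only by a constant factor.
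\end{proof}

\subsection{The simple subalgebras}
We use two complex subalgebras of $\g\otimes\C$. One is $\so(3,\C)\subset\sla(3,\C)$. The other is the principal $\sla(2,\C)$, spanned by
$$H=\operatorname{diag}(1,2,-3),\qquad E_+=\mathsf X_{e_1}+e_{21},\qquad E_-=3\mathsf Y_{e_1}+5e_{12},$$
where $e_1=(1,0,0)$ and $e_{ij}\in\sla(3)$ are matrix units. We have $[H,E_\pm]=\pm E_\pm$, $[E_+,E_-]=H$ and $\langle H,H\rangle=\langle E_+,E_-\rangle=-1$. Under these two subalgebras $\g\otimes\C$ splits into irreducible modules of dimensions $3+5+3+3$ and $3+11$. So both have trivial centralizer.

Put $I=\operatorname{diag}(1,-1,-1)$ and $M=\operatorname{diag}(-\frac13,\frac1{15},-45)$. Consider the antilinear involutions
\begin{align*}
\iota_1\bx&=(\bar s,\bar u,\bar v), & \iota_2\bx&=(\bar s,I\bar u,I\bar v),\\
\iota_3\bx&=(-\bar s,I\bar v,I\bar u), & \iota_4\bx&=(-\bar s,M\bar v,M^{-1}\bar u)
\end{align*}
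of $\V\otimes\C$. On the fixed space of each, $\Phi$ and $q$ are real and $q$ has signature $(3,4)$. Each fixed space is thus a copy of $\V$. The formulas of Section \ref{model} are algebraic, so we may evaluate them in the complex coordinates $(s,u,v)$.

The first three involutions normalize $\so(3,\C)$. They define real forms $\h_1\cong\so(3)$ and $\h_2\cong\h_3\cong\sla(2,\R)$. Conjugation by $\iota_4$ sends $H$ to $-H$ and interchanges $E_+$ and $E_-$. It defines a real form $\h_4\cong\sla(2,\R)$ containing $iH$.

\begin{lemma}\label{subalg}
Let $\h\subset\g$ be a simple subalgebra of dimension three. Either its centralizer has dimension at least three, or $\h$ is conjugate to exactly one of $\h_1,\dots,\h_4$.
\end{lemma}

\begin{proof}
A copy of $\so(3)$ is conjugate into the maximal compact subalgebra $\so(3)\oplus\so(3)$. There it is one of the two ideals, which centralize each other, or the graph of an automorphism. All such graphs are conjugate, and $\h_1$ must be one of them.

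Conjugacy classes of $\sla(2,\R)$-triples correspond to nonzero real nilpotent orbits, and $\g$ has exactly five of these \cite{Dj}, \cite[Ch.~9]{CM}. So there are at most five classes of subalgebras $\sla(2,\R)$. Two are given by a long and a short root, and each of these commutes with the $\sla(2,\R)$ of the orthogonal root. The algebras $\h_2,\h_3,\h_4$ give three more classes. Indeed, their centralizers are trivial, $\h_4$ is irreducible on $\V$, and $\h_2$ and $\h_3$ each fix a unique line, on which $q$ is negative and positive respectively.
\end{proof}

\subsection{The surfaces $S_j$}
\begin{theorem}\label{S}
The quotient surfaces are locally $S_4$ for $\h_1$, $S_3$ for $\h_2$, and $S_1$, $S_2$ for $\h_3$. Every point of these surfaces occurs. Their curvature is
\begin{equation}\label{kS}
\ka=\la\Big(1-\frac{6f_1f_2f_3}{(f_1+f_2+f_3)^3}\Big),
\end{equation}
where $(f_1,f_2,f_3)$ is $(x^{-2},y^{-2},z^{-2})$ for $S_1$, $(x^{-2},y^{-2},-1)$ for $S_2$, and $(z^{-2},2(x+i)^{-2},2(x-i)^{-2})$ for $S_3$ and $S_4$.
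\end{theorem}

\begin{proof}
Identify $\so(3,\C)$ with $\C^3$, so that $A\bx=(0,A\times u,A\times v)$ and $\langle\,,\rangle$ is the dot product. Put $a=u\cdot u$ and $b=v\cdot v$, and recall that $u\cdot v=s^2$. Then \eqref{nNmu} gives
$$n=au+bv+s\,u\times v,\qquad N=a^3+b^3+3abs^2-s^6,\qquad \mu=ab-s^4 .$$
The last formula follows from $u\times(n\times u)-s\,n\times v=(ab-s^4)v$. Where $\mu\ne0$, the vectors $u,v$ are independent, and their Gram matrix determines them up to rotation. So $(a,b,s)$, modulo scaling, are coordinates on the local orbit space.

Work in the chart $s=1$, and restrict all differentials to $\D$. With $\xi=\der u$ we have $v\cdot\xi=0$, $\der v=u\times\xi$, $\der a=2u\cdot\xi$ and $\der b=2v\cdot(u\times\xi)$. Hence
$$\der n=\tfrac32u\,\der a+v\,\der b+(bu-v)\times\xi=\tfrac32(u\,\der a+v\,\der b).$$
For the second equality, note that $bu-v$ and $\xi$ are both orthogonal to $v$. Their cross product is thus a multiple of $v$, and its product with $u$ is $\frac12\der b$.

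Put $\zeta=e^{2\pi i/3}$ and $l_j=s^2-\zeta^ja-\zeta^{-j}b$ for $j=0,1,2$. Then
\begin{equation}\label{sym}
\textstyle\sum l_j=3s^2,\qquad \sum_{i<j}l_il_j=-3\mu,\qquad l_0l_1l_2=-N .
\end{equation}
For $\{i,j,k\}=\{0,1,2\}$ we have $(\der l_i-\der l_j)^2=-3(\zeta^k\der a-\zeta^{-k}\der b)^2$. Therefore
$$\langle\der n,\der n\rangle=\tfrac94(a\,\der a^2+2\,\der a\,\der b+b\,\der b^2)=\tfrac14\textstyle\sum_{i<j}l_k(\der l_i-\der l_j)^2 .$$
It follows that
\begin{align*}
g_1&=\la\Big(\frac{\langle\der n,\der n\rangle}{N}-\frac{\der N^2}{4N^2}\Big)
=-\frac\la4\Big(\sum_{i<j}\frac{(\der l_i-\der l_j)^2}{l_il_j}+\Big(\sum_j\frac{\der l_j}{l_j}\Big)^2\Big)\\
&=-\la\Big(\sum_j\frac1{l_j}\Big)\Big(\sum_j\frac{\der l_j^2}{4l_j}-3\,\der s^2\Big).
\end{align*}
The term $\der s^2$ vanishes in our chart. With it, the last expression is unchanged when $\bx$ is rescaled by any function, because $\sum l_j=3s^2$. So it holds for every normalization of $\bx$, and by continuity also at $s=0$.

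For $\iota_1$ and $\iota_2$ the numbers $a,b,s$ are real and $l_2=\bar l_1$. The vectors $u,v$ lie in a real space of signature $(3,0)$ or $(1,2)$ respectively. Every nondegenerate Gram matrix occurs: the positive definite ones for $\iota_1$, and the others for $\iota_2$. When $\mu\neq0$, the condition $N>0$ means $l_0<0$, that is, $a+b>s^2$. So the admissible points with $\mu>0$ belong to $\iota_1$, and those with $\mu<0$ to $\iota_2$. Write
$$l_0=-z^2,\qquad l_1=-\tfrac12(x+ih)^2,\qquad \sqrt3\,s=y,\qquad z>0.$$
Then $x^2+y^2+z^2=h^2$. Normalizing $h=1$ gives $g_1=-\la U_3g_S$, with $U_3=-3\mu/N$. We obtain $S_4$ for $\h_1$ and $S_3$ for $\h_2$.

For $\iota_3$ the number $s$ is imaginary and $b=\bar a$. So the $l_j$ are real, with nonpositive sum. Write $u=u'+iu''$ and $v=u'-iu''$, with $u',u''$ in the space $\{I\bar u=u\}$ of signature $(1,2)$. The Gram matrix of $u',u''$ has trace $s^2\le0$ and determinant $-\mu/4$. Every nondegenerate matrix of nonpositive trace occurs. The condition $N>0$ leaves two possibilities, up to the order of the $l_j$:
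\begin{gather*}
(l_0,l_1,l_2,3s^2)=(-x^2,-y^2,-z^2,-h^2),\\
(l_0,l_1,l_2,3s^2)=(x^2,y^2,-h^2,-z^2).
\end{gather*}
In both, $x^2+y^2+z^2=h^2$. Normalizing $h=1$ gives $U_1g_S$ and $U_2g_S$ respectively. Since $U_1,U_2>0$, the condition $\mu\ne0$ is automatic. We obtain $S_1$ and $S_2$.

Finally, \eqref{kS} follows from \eqref{kappa} and \eqref{sym}.
\end{proof}

\subsection{The surfaces $T_j$}
\begin{theorem}\label{T}
The quotient surfaces for $\h_4$ are locally $T_1$, $T_2$ and $T_3$. Every point of these surfaces occurs, and their curvature is
\begin{equation}\label{kT}
\ka=-1-\frac{W}{9t^3}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The slice.} Using the group of $\h_4$, we move any admissible point to one where $J=\pm iH$. So we study the real points with $H\bx\in\D^2$, modulo the rotations generated by $iH$. Put $(h_1,h_2,h_3)=(1,2,-3)$ and $y_i=u_iv_i$.

First, $s\neq0$ at these points. Otherwise $\sum y_i=0$, and the $\der s$ component of the condition $\Phi(\bx,H\bx,\cdot)\in\C\,q(\bx,\cdot)$ gives $\sum h_iy_i=0$. Then $(y_1,y_2,y_3)$ is a multiple of $(5,-4,-1)$. But $y_i=M_{ii}|v_i|^2$, so $y_1y_3\ge0$, which forces $\bx=0$.

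Dividing by the imaginary number $s$, we reach the chart $s=1$, where real points satisfy $u=-M\bar v$. Thus $y_1\ge0$, $y_2\le0$, $y_3\ge0$. The slice is given by $\theta(H\bx)=tv$ for some $t$, that is, by
$$(h_1+t)v_1=(h_2-h_3)u_2u_3\quad\text{and its cyclic permutations.}$$
These equations give $\sum(h_i+t)y_i=\sum(h_i+t)^2y_i=0$. Together with $\sum y_i=1$, this shows that $t$ is real and
\begin{gather*}
y_1=\tfrac14(t+2)(3-t),\qquad y_2=-\tfrac15(t+1)(3-t),\\
y_3=\tfrac1{20}(t+1)(t+2),\qquad u_1u_2u_3=\tfrac1{20}P .
\end{gather*}
The signs of the $y_i$ give $-1\le t\le3$.

For $-1<t<3$ the moduli $|u_i|^2=-M_{ii}y_i$ are determined by $t$, and their product is $P^2/400$. So the phases of $u_1$ and $u_2$ are free, and they determine the point. The rotations $u_j\mapsto e^{ih_j\vartheta}u_j$ leave one invariant phase $\psi$. It is the argument of
$$w=\frac{4u_1^2}{15(t+2)u_2},\qquad\text{for which}\qquad \bar w=\frac{5(t+2)(3-t)u_2}{36(t+1)u_1^2},\quad |w|^2=\frac{3-t}{27(t+1)} .$$

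\emph{The metric.} Let $Y$ be tangent to the slice, and write $Y\equiv(c_+E_++c_-E_-)\bx$ modulo $\D^2$. Subtracting from $Y$ its component along the orbit leaves a vector of $\D$. Since $J$ is equivariant and is constant on the slice, this gives
$$g_1(Y,Y)=-\langle c_+E_++c_-E_-,\,c_+E_++c_-E_-\rangle=2c_+c_- .$$
Both this quantity and $\Phi(\bx,E_+\bx,E_-\bx)$ are invariant under the complex flow of $H$. So we may compute them with $u_1=1$. Then $u_3=P/(20u_2)$ and $v_i=y_i/u_i$, and $w,\bar w$ are given by the formulas above.

On $TQ/\D^2$ introduce linear coordinates $(\alpha,\beta)$ and $(A,B)$ by
$$\alpha=\frac53\Big(\frac{\theta_1}{v_1}-\frac{\theta_3}{v_3}\Big)=A+(4-t)B,\qquad \beta=\frac43\Big(\frac{\theta_2}{v_2}-\frac{\theta_3}{v_3}\Big)=A+(2-t)B .$$
With $k=30/((t+2)(3-t))$, substitution gives the following table.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\theta\bmod v&(A,B)\\ \hline
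\mathsf X_{e_1}&(0,\,-3u_3,\,3u_2)&\frac52\,(t-2,\,-1)\\
e_{21}&(u_3-v_2,\,0,\,-1)&\frac52w\,(t+6,\,2t+3)\\
3\mathsf Y_{e_1}&(9,\,0,\,0)&k\,(t-2,\,1)\\
5e_{12}&5\,(0,\,-v_1-u_2u_3,\,u_2^2)&k\bar w\,(t+6,\,-2t-3)
\end{array}$$
So $E_+\bx$ has coordinates $\frac52(K,-L)$, and $E_-\bx$ has coordinates $k(\bar K,\bar L)$. Expanding, we find
\begin{equation}\label{KL}
K\bar L+\bar KL=\frac{4W}{27(t+1)} .
\end{equation}
Along the slice, $\theta=\der v-u\times\der u$ gives
\begin{align*}
\alpha&=\Big(-1+\frac2{t+2}+\frac2{t-3}\Big)\der t+(4-t)\frac{\der u_2}{u_2},\\
\beta&=\Big(-1+\frac1{t+1}+\frac1{t-3}\Big)\der t+(2-t)\frac{\der u_2}{u_2}.
\end{align*}
From $\bar w/w=e^{-2i\psi}$ we have
$$\frac{\der u_2}{u_2}=-i\,\der\psi+\frac12\,\der\log\frac{t+1}{(t+2)^2(3-t)}.$$
Hence $A=-10t\,\der t/P$ and $B=-i\,\der\psi$. Solving for $c_\pm$ yields
$$2c_+c_-=\frac{4}{5k}\,\frac{|AL+BK|^2}{(K\bar L+\bar KL)^2},$$
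which by \eqref{KL} is the metric \eqref{gT}.

\emph{Admissibility and curvature.} We have $v_1v_2v_3=-P/20$. So by \eqref{chart} the area form is $\frac{9P}{200}A\wedge B$, and $\Phi(\bx,E_+\bx,E_-\bx)=W/2$. Thus $n=-\frac12WH$. On the real vector $i\bx$ we get $N=W^2/4$ and $\mu=tW/2$. By Lemma \ref{formulas} the point is admissible exactly when $tW\ne0$, and \eqref{kT} holds.

For real $w=\omega/3$ we have $t=3(1-\omega^2)/(1+3\omega^2)$ and
\begin{equation}\label{mirror}
W=\frac{54(1-\omega)^5(1+5\omega)}{(1+3\omega^2)^3},\qquad \frac{W}{t^3}=\frac{2(1-\omega)^2(1+5\omega)}{(1+\omega)^3}.
\end{equation}
For fixed $t$, the function $W$ is largest at $\psi=0$, where $\omega>0$. So $W<0$ whenever $t<0$, and $W>0$ at $\psi=0$ whenever $t>0$. This leaves the three regions $T_1,T_2,T_3$.

\emph{The end points.} At $t=3$ we have $u_1=u_2=0$, and at $t=-1$ we have $u_2=u_3=0$. Each case is a single orbit of the rotations. By continuity $W=54$ and $W=-10$ there, so both are admissible, and the local orbit space is a smooth Riemannian surface. Near $t=3$, normalize $u_3>0$. The local orbit space is then parametrized by small $u_1\in\C$, and $\psi=3\arg u_1$. Near $t=-1$, normalize $u_1>0$. The parameter is then $u_2$, and $\psi=-\arg u_2$. This accounts for the periods $6\pi$ and $2\pi$ in the definitions of $T_1$ and $T_3$.
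\end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the pair has $G_2$ symmetry at $(p,\hat p)$. By Proposition \ref{nec} and Theorem \ref{const}, applied to small connected neighborhoods, we may assume that $\la$ is $0$ or $\pm1$. By Proposition \ref{quot}, $\Sigma_1$ is the quotient by a subalgebra $\h$.

If $\la=0$, Theorem \ref{plane} gives (b). If $\la=\pm1$, apply Lemma \ref{subalg}. When the centralizer has dimension at least three, so does the Killing algebra of $\Sigma_1$, and $\ka$ is constant. Then $\Theta=0$ gives (a). In the remaining cases Theorems \ref{S} and \ref{T} give (c) or (d).

Conversely, the pairs (a) have $G_2$ symmetry by \cite{AN}, and the others by Proposition \ref{quot}. The centralizers of $\h_1,\dots,\h_4$ are trivial, so the $S_j$ and $T_j$ have no local Killing vectors.

A local isometry between two of the pairs in (c) and (d) induces a local equivalence of $Q$. It is given by an element of $G$ that conjugates one subalgebra to the other. So it remains to compare surfaces with the same subalgebra. By \eqref{kS}, $\ka>-1$ on $S_1$ and $\ka<-1$ on $S_2$. For $\h_4$ we can arrange that the element of $G$ takes one slice point to the other, and hence takes $H$ to $\pm H$. It then preserves the numbers $u_iv_i/s^2$, and so it preserves $t$. The signs of $t$ and $\ka+1$ distinguish $T_1,T_2,T_3$.
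\end{proof}

\begin{remark}
For every pair in Theorem \ref{main}, the isometries of the constant curvature model act transitively on the fibers of $C\to\Sigma_1$. So flatness at one configuration $(p,\hat p,A)$ implies flatness for every $A$, of either orientation.
\end{remark}

\section{Complete surfaces}\label{complete}
\begin{lemma}\label{compl}
The surfaces $S_1$, $S_2$, $T_1$, and the surface \eqref{AN} with $\epsilon=1$, are complete. Each of $S_3,S_4,T_2,T_3$, and each component of \eqref{AN} with $\epsilon=0,-1$, contains a path of finite length on which $\ka$ is unbounded.
\end{lemma}

\begin{proof}
For \eqref{AN} both statements are seen along radial lines. On $S_3$ and $S_4$, take a path that ends on the curve $U_3=0$, and use \eqref{kS}. On $T_2$ and $T_3$, take the segment $\psi=\pi$ as $t\to0$. There $W\to-108$, so the length is finite, and \eqref{kT} is unbounded.

On $S_1$ we have $U_1\ge x^{-2},y^{-2},z^{-2}$, so $\log x$, $\log y$ and $\log z$ are 1-Lipschitz. On $S_2$ the same holds for $\log x$ and $\log y$. Hence both surfaces are complete.

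On $T_1$ the curvature is bounded, since \eqref{mirror} with $0\le\omega<1$ gives $0<W/t^3\le2$. The orbit space of the corresponding admissible points is $T_1$ divided by the rotation $\psi\mapsto\psi+2\pi$. Take such a point $[\bx]$ and a nonzero $\by\in\D$. The projective line through $\bx$ and $\by$ is tangent to $\D$, and the element $m$ of Lemma \ref{formulas} is constant along $\bx+r\by$.

By \eqref{speed}, $J$ moves along the geodesic $m^\perp\cap\Sigma_2$, with speed a nonzero constant times $|\mu|/N$. Rolling takes geodesics to geodesics. So the line, while it stays admissible, projects to a geodesic of $T_1$ with this speed, and every geodesic starts in this way. If the whole projective line is admissible, the geodesic continues forever.

Otherwise, let $i$ and $j$ be the orders of vanishing of $N$ and $\mu$ at the first non-admissible point. They are not both zero. If $j\ge i$, then $N^2/\mu^3$ is unbounded, which contradicts \eqref{kappa}. So $i>j$, and the geodesic has infinite length. Thus $T_1$ is complete.
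\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We may assume that both surfaces are simply connected. By Proposition \ref{nec} and continuity, $\Theta$ vanishes over the closure of $\{\delta\neq0\}$. It vanishes trivially over the interior of $\{\delta=0\}$. By Theorem \ref{const} we may assume that $\la$ is constant.

By Theorem \ref{main}, the metric on the open set $\Omega=\{\ka\ne\la\}\subset\Sigma_1$ is real analytic. After rescaling, there is a germ of an isometry from a connected model surface $\Sigma$ into $\Omega$. Here $\Sigma$ is a complete surface of constant curvature, or one of the surfaces in Lemma \ref{compl}. Its curvature is nowhere equal to $\la$.

This germ can be continued along every path $\gamma$ in $\Sigma$. Suppose it has been continued for parameters less than $r_0$. The image path has finite length, so it converges in $\Sigma_1$. The curvature at the limit equals that of $\Sigma$ at $\gamma(r_0)$, so the limit lies in $\Omega$. A germ of an isometry between analytic metrics extends to normal balls by means of the exponential maps \cite[Ch.~VI, \S6]{KN}. So the continuation passes $r_0$.

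We obtain a local isometry from the universal cover of $\Sigma$ to $\Sigma_1$. A complete surface has no path of finite length with unbounded curvature. So by Lemma \ref{compl}, $\Sigma$ is complete. The local isometry is then a covering, and hence an isometry. The complete models are simply connected, and they give the stated list. The converse follows from Theorem \ref{main} and Lemma \ref{compl}.

Finally, on each of the four complete models of nonconstant curvature, $|\ka-\la|$ is positive and has infimum zero, by \eqref{AN}, \eqref{kS} and \eqref{kT}. So none of them covers a compact surface.
\end{proof}

\end{document}
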